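\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{note}{Note}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\Prv}[1]{\Pr\left[#1\right]}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathcal{N}}

\title{An Elementary Proof That Gaussian Fading Is the Worst Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Noncoherent communication over a stationary and ergodic flat-fading
  channel under a peak-power constraint is studied. Koch and Lapidoth
  showed that, once the spectral distribution function is fixed and a mass
  point at zero is excluded, no fading law has a smaller capacity pre-log
  than the Gaussian law. Their argument rests on Szeg\H{o}'s theorem for
  Toeplitz matrices. A short proof is given that needs neither that
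  theorem nor any determinants or eigenvalues. It combines scalar entropy
  bounds for the discrete Fourier transform with Fatou's lemma, and it
  covers every spectral distribution function, including those with a
  singular part.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider a single-antenna fading channel whose fading is correlated in
time and is known to the terminals only through its law. The quantity of
interest is the capacity pre-log, which measures how fast capacity grows
with the logarithm of the signal-to-noise ratio (SNR).

For Gaussian fading, Lapidoth \cite{lapidoth05} identified the pre-log as
the measure of the set of frequencies at which the spectral distribution
function $F$ has derivative zero. Koch and Lapidoth \cite{kl06,kl10} proved
that this measure is a lower bound on the pre-log for every stationary and
ergodic fading process that is almost surely nonzero. Following Deng and
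Haimovich \cite{deng04}, they bound the cost of not knowing the fading by
the logarithm of a Toeplitz determinant. They evaluate its limit by
Szeg\H{o}'s theorem (in \cite{kl06}, by the equivalent formula for the
entropy rate of a Gaussian process), and then analyze the resulting
integral at high SNR on three sets of frequencies. We know of no earlier
proof that avoids Szeg\H{o}'s theorem.

In this note we show that this limit need not be evaluated. Two elementary
properties of the expected periodogram of the fading suffice: it integrates
to one, and it tends to zero wherever $F'$ is zero. We retain from
\cite{kl10} the input distribution and the idea of comparing with a
receiver that knows the fading. The tools that replace the rest are
classical. Bounding entropy one Fourier coefficient at a time is the
entropy form of Hadamard's inequality \cite{coverthomas}, and treating
these coefficients as if they were independent is familiar from transform
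coding \cite{pearl73}. The second property of the periodogram is a special
case of the Fej\'er--Lebesgue theorem \cite[Ch.~III]{zygmund}, and we
include its short proof.

Sections~\ref{sec:channel} and~\ref{sec:capacity} set up the channel and
its pre-log. The theorem is stated in Section~\ref{sec:result} and proved
in Section~\ref{sec:proof}. Section~\ref{sec:discussion} explains where the
simplification comes from.

\section{Channel Model}
\label{sec:channel}

The complex input $x_k$ produces the output
\begin{equation}
  Y_k = H_k x_k + Z_k, \qquad k\in\mathbb{Z}.
\end{equation}
The noise samples $Z_k$ are independent and identically distributed (IID)
circularly-symmetric complex Gaussians of variance $\sigma^2$. The fading
$\{H_k\}$ is a stationary and ergodic complex process with mean $d$ and
variance one. Noise, fading, and input are independent. The spectral
distribution function of the fading is the nondecreasing function $F$ on
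$[-1/2,1/2]$ for which
\begin{equation}
  \label{eq:F}
  \E{(H_{k+m}-d)(H_k-d)^*}
  = \int_{-1/2}^{1/2} e^{\ii 2\pi m\lambda}\dd F(\lambda),
  \qquad k,m\in\mathbb{Z}.
\end{equation}
In particular, $\mathrm{d}F$ has total mass one. We write $\mu$ for
Lebesgue measure and put
\begin{equation}
  \N \triangleq \bigl\{\theta\in(-1/2,1/2)\colon
  F'(\theta)\text{ exists and equals }0\bigr\}.
\end{equation}

\section{Channel Capacity and the Pre-Log}
\label{sec:capacity}

The inputs must satisfy $|X_k|\le\mathsf{A}$ almost surely, and
$\SNR\triangleq\mathsf{A}^2/\sigma^2$. As in \cite{kl10}, we start from the
expression
\begin{equation}
  \label{eq:capacity}
  C(\SNR) = \lim_{n\to\infty}\frac1n \sup I(X_1^n;Y_1^n)
\end{equation}
for the capacity (see \cite{kim08} for the coding theorem). Here
$X_1^n=(X_1,\ldots,X_n)$, and the supremum is over the input laws that meet
the constraint. The pre-log is
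\begin{equation}
  \Pi \triangleq \varlimsup_{\SNR\to\infty}\frac{C(\SNR)}{\log\SNR}.
\end{equation}
Logarithms are natural, and $\log^+u\triangleq\log\max\{1,u\}$.

If $\{H_k-d\}$ is a circularly-symmetric Gaussian process, then
$\Pi=\mu(\N)$ \cite{lapidoth05}. This fact gives the theorem below its
interpretation, but it is not used in the proof.

\section{Main Result}
\label{sec:result}

\begin{theorem}[Koch and Lapidoth \cite{kl10}]
  \label{thm:main}
  Let the fading be as in Section~\ref{sec:channel}, with arbitrary mean
  $d$ and arbitrary spectral distribution function $F$. If
  $\Prv{H_1=0}=0$, then
  \begin{equation}
    \Pi \ge \mu\bigl(\{\lambda\colon F'(\lambda)=0\}\bigr).
  \end{equation}
\end{theorem}
\begin{proof}
  See Section~\ref{sec:proof}.
\end{proof}

\begin{note}
  The proof yields, with or without a mass point at zero, the explicit
  bound
  \begin{equation}
    \label{eq:firm}
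    C(\SNR) \ge \E{\log^+\frac{\SNR\,|H_1|^2}{e}}
    - \bigl(1-\mu(\N)\bigr)\log\SNR - 1, \qquad \SNR\ge1.
  \end{equation}
  The theorem itself can fail when such a mass point is present; an example
  is given in \cite{kl10}.
\end{note}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Write $\rho=\SNR\ge1$, and rescale so that $\sigma^2=1$ and
$\mathsf{A}=\sqrt\rho$. Let
\begin{equation}
  s_n(\theta) \triangleq \frac1n\,
  \E{\Bigl|\sum_{k=1}^n (H_k-d)\,e^{-\ii2\pi k\theta}\Bigr|^2},
  \qquad \theta\in\mathbb{R},
\end{equation}
be the expected periodogram of the fading. It has period one, and expanding
the square shows that its integral over a period is one.
Section~\ref{sub:lb} bounds the mutual information in terms of $s_n$, and
Section~\ref{sub:asym} lets first $n$ and then $\rho$ tend to infinity.

\subsection{Capacity Lower Bound}
\label{sub:lb}

Let $X_1,\ldots,X_n$ be IID and uniform on the disc $|x|\le\sqrt\rho$, so
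that $h(X_1)=\log(\pi\rho)$. We bound the two terms of
$I(X_1^n;Y_1^n)=h(Y_1^n)-h(Y_1^n|X_1^n)$. Both are finite, because the
outputs have finite variance and contain independent Gaussian noise.

For the first term we have
\begin{equation}
  \label{eq:first}
  \frac1n h(Y_1^n) \ge h(H_1X_1+Z_1|H_1)
  \ge \E{\log\max\bigl\{\pi\rho|H_1|^2,\,\pi e\bigr\}}.
\end{equation}
Here the first step follows by conditioning on $H_1^n$, which makes the
outputs independent. The second holds because a sum of independent random
variables has at least the entropy of either summand.

For the second term, let $V_k\triangleq\sqrt\rho\,H_k+Z_k$ be the response
to the constant input $\sqrt\rho$. The response to any admissible $x_1^n$
can be simulated from $V_1^n$: multiply $V_k$ by $x_k/\sqrt\rho$ and add
independent circularly-symmetric Gaussian noise of variance
$1-|x_k|^2/\rho$. Hence $I(H_1^n;Y_1^n|X_1^n=x_1^n)\le I(H_1^n;V_1^n)$ by
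the data processing inequality. Adding $h(Z_1^n)$ to both sides and
averaging over $x_1^n$ gives $h(Y_1^n|X_1^n)\le h(V_1^n)$.

The Fourier coefficient
$\hat V(\theta)\triangleq n^{-1/2}\sum_{k=1}^n V_ke^{-\ii2\pi k\theta}$ has
variance $1+\rho s_n(\theta)$. For every $\theta$, the map from $V_1^n$ to
$\bigl(\hat V(\theta+j/n)\bigr)_{j=1}^n$ is unitary and so preserves
entropy. Therefore
\begin{equation}
  \label{eq:second}
  h(Y_1^n|X_1^n) \le h(V_1^n)
  \le \sum_{j=1}^n h\bigl(\hat V(\theta+j/n)\bigr)
  \le \sum_{j=1}^n \log\Bigl(\pi e\bigl(1+\rho s_n(\theta+j/n)\bigr)\Bigr),
\end{equation}
where the last step holds because a complex random variable of variance $v$
has entropy at most $\log(\pi ev)$. We average \eqref{eq:second} over
$\theta\in[-1/2,1/2]$. By periodicity the $n$ terms have the same average,
so together with \eqref{eq:first} we obtain
\begin{equation}
  \label{eq:LB}
  \frac1n I(X_1^n;Y_1^n) \ge \E{\log^+\frac{\rho|H_1|^2}{e}}
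  - \int_{-1/2}^{1/2}\log\bigl(1+\rho s_n(\theta)\bigr)\dd\theta.
\end{equation}

\subsection{Asymptotic Analysis}
\label{sub:asym}

We begin by showing that
\begin{equation}
  \label{eq:fejer}
  \lim_{n\to\infty}s_n(\theta)=0, \qquad \theta\in\N.
\end{equation}
Let $\|u\|$ be the distance from $u$ to the nearest integer, and let $M(t)$
be the $\mathrm{d}F$-measure of $\{\lambda\colon\|\lambda-\theta\|<t\}$.
Fix $\epsilon>0$. Since $F'(\theta)=0$, there is a $\tau>0$ such that
$M(t)\le F(\theta+t)-F(\theta-t)\le\epsilon t$ for $0<t\le\tau$. Then
\begin{align}
  s_n(\theta)
  &= \int_{-1/2}^{1/2}\frac1n
     \Bigl|\sum_{k=1}^n e^{\ii2\pi k(\lambda-\theta)}\Bigr|^2\dd F(\lambda)
  \le \int_{-1/2}^{1/2}
     \min\Bigl\{n,\frac{1}{4n\|\lambda-\theta\|^2}\Bigr\}\dd F(\lambda)
     \nonumber\\
  &= \int_{1/(2n)}^\infty\frac{M(t)}{2nt^3}\dd t
  \le \epsilon+\frac{1}{4n\tau^2}.
\end{align}
Here the first step is \eqref{eq:F}. The second follows by summing the
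geometric series and using $|\sin\pi u|\ge2\|u\|$. The third follows by
writing the minimum as the integral of $1/(2nt^3)$ over
$t>\max\{1/(2n),\|\lambda-\theta\|\}$ and exchanging the integrals. The
last uses $M(t)\le\epsilon t$ for $t\le\tau$ and $M(t)\le1$ for $t>\tau$.
As $\epsilon$ is arbitrary, \eqref{eq:fejer} follows.

Now fix $\rho$. Since $1+\rho s\le\rho e^s$ for $s\ge0$, the functions
\[
  \log\rho+s_n(\theta)-\log\bigl(1+\rho s_n(\theta)\bigr)
\]
are nonnegative, and by \eqref{eq:fejer} they converge to $\log\rho$ on
$\N$. Because $s_n$ integrates to one, Fatou's lemma gives
\begin{equation}
  \label{eq:fatou}
  \log\rho+1-\varlimsup_{n\to\infty}
  \int_{-1/2}^{1/2}\log\bigl(1+\rho s_n(\theta)\bigr)\dd\theta
  \ge \mu(\N)\log\rho.
\end{equation}
Together, \eqref{eq:capacity}, \eqref{eq:LB}, and \eqref{eq:fatou} prove
\eqref{eq:firm}.

Finally, divide \eqref{eq:firm} by $\log\rho$ and let $\rho\to\infty$. The
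ratio $\log^+(\rho|H_1|^2/e)/\log\rho$ is nonnegative and tends to one
whenever $H_1\ne0$. By Fatou's lemma once more,
\begin{equation}
  \Pi \ge \varliminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}
  \ge \Prv{H_1\ne0}-1+\mu(\N).
\end{equation}
If $\Prv{H_1=0}=0$, the right-hand side is $\mu(\N)$. \qed

\section{Summary and Discussion}
\label{sec:discussion}

We have derived the theorem of Koch and Lapidoth from basic entropy
inequalities, a geometric series, and Fatou's lemma. Ergodicity enters only
through the capacity formula \eqref{eq:capacity}. The extension in
\cite{kl10} to several transmit antennas is deduced from
Theorem~\ref{thm:main} by using one antenna at a time, so it too no longer
depends on Szeg\H{o}'s theorem.

The proof is short because the pre-log only distinguishes the frequencies
in $\N$ from the others. In \eqref{eq:LB}, a frequency in $\N$ costs
nothing in the limit. Any other frequency $\theta$ costs at most
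$\log\SNR+s_n(\theta)$, and the second summand contributes at most one nat
in total. We therefore never ask whether $s_n$ converges outside $\N$, and
the jumps and the singular continuous part of $F$ need no separate
treatment. What is lost is precision at finite SNR: the penalty
$\int\log(1+\SNR\,F'(\lambda))\dd\lambda$ of \cite{kl10} reflects the shape
of the spectrum, whereas the penalty in \eqref{eq:firm} depends only on
$\mu(\N)$. Both have the same pre-log.

\end{document}
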